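\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pff}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{The Witt kernel of two Pfister forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elman, Lam and Wadsworth raised the question whether the quadratic forms
that become hyperbolic over the function field of a family of Pfister forms
make up the ideal generated by that family. This is known to hold for one
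form, and for two forms if one of them has dimension at most $4$. It is known
to fail for three forms. We settle the remaining case. For all $n\ge m\ge 3$,
it fails for a pair of Pfister forms of folds $m$ and $n$, and the Witt kernel
of such a pair need not even be a finitely generated ideal. The corresponding
statement in Galois cohomology fails as well. The proof rests on a quaternion
algebra for which a simultaneous version of the common slot lemma is obstructed
by the Picard group of a product of two conics.
\end{abstract}

\maketitle

Let $F$ be a field of characteristic different from $2$. If $\pi$ is a Pfister
form over $F$, then the Witt classes that vanish over the function field
$F(\pi)$ are exactly the multiples of $\pi$. Elman, Lam and Wadsworth
\cite{ELW77}, \cite{ELW79} studied the extension of this theorem to several
Pfister forms. For two forms $\pi$ and $\rho$, their question reads:
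\begin{equation}\label{ques}
\parbox{4in}{\emph{Is the kernel of $W(F)\to W(F(\pi,\rho))$ equal to
$\pi W(F)+\rho W(F)$?}}
\end{equation}
In other words:
\begin{equation}\tag{\ref{ques}$'$}
\parbox{4in}{\emph{If a form is hyperbolic over every extension of $F$ over
which both $\pi$ and $\rho$ are hyperbolic, is it Witt equivalent to the sum of
a multiple of $\pi$ and a multiple of $\rho$?}}
\end{equation}
We answer this for every pair of folds.

\begin{thm}\label{MT}
Let $1\le m\le n$, and consider \eqref{ques} for an $m$-fold Pfister form
$\pi$ and an $n$-fold Pfister form $\rho$.
\begin{enumerate}
\item If $m\le 2$, the answer is always ``yes''.
\item If $m\ge 3$, the answer is ``no''. Every field of characteristic $\ne 2$
has a purely transcendental extension $F$ carrying such forms $\pi$, $\rho$ and
an $(n+1)$-fold Pfister form $\tau$ that is hyperbolic over $F(\pi,\rho)$ and
satisfies
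\[
\tau\notin \pi W(F)+\rho W(F)+I^{n+2}F .
\]
\item For the forms in \textup{(2)}, there is a field extension $F'/F$ such
that the kernel of $W(F')\to W(F'(\pi,\rho))$ is not a finitely generated ideal.
\end{enumerate}
\end{thm}

The examples are explicit. For $m=n=3$ one may take $F=\Q(x,y,t_1,t_2,t_3)$ and
\begin{equation}\label{example}
\begin{aligned}
\pi&=\pff{t_1,\,t_2,\,t_3},\\
\rho&=\pff{-(x^2+1)t_1,\ 2t_2,\ (x^2+1)(y^2+2)t_3},\\
\tau&=\pff{-1,\,-1,\,t_2,\,t_3}.
\end{aligned}
\end{equation}
The fold $n+1$ of $\tau$ is the smallest possible, see Remark~\ref{minimal}.

Part (1) is not new. It is due to Elman, Lam and Wadsworth, and it depends on
the excellence of $F(\pi)/F$, which for $m=2$ is a theorem of Arason
\cite[App.~II]{ELW77}; see also \cite{Rost}. Further positive answers are known
under bounds on the Hasse number of $F$, see \cite{ELW79} and \cite{Hof:min}.
For three Pfister forms the analogue of \eqref{ques} already fails for
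triquadratic extensions \cite{ELTW}. Izhboldin \cite{Izh} showed that
$F(\pi)/F$ need not be excellent when $m\ge3$, so the proof of (1) does not
extend to that range. We are not aware of an earlier answer to \eqref{ques} for
$m\ge 3$.

\smallskip

Parts (2) and (3) are proved by reducing them to a statement about quaternion
algebras. Suppose that $a$, $ab$, $ac$ and $abc$ are all slots of a quaternion
algebra $H$. The common slot lemma lets us write $H=(a,z)$ with $z$ a norm from
$k(\sqrt b)$, and also with $z$ a norm from $k(\sqrt c)$. Our main tool,
Proposition~\ref{slot.prop}, gives an example where no $z$ does both. Failures
of this general kind for triquadratic extensions go back to \cite{ELTW} and
\cite{STW}. The idea of turning them into statements about subforms of
$4$-fold Pfister forms over Laurent series fields is close to Hoffmann's
construction of half-neighbors that are not similar \cite{Hof:half}.

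The final section treats the analogue of \eqref{ques} in Galois cohomology and
lists some questions that remain open.

\subsection*{Notation}
All fields have characteristic $\neq 2$. We write $\pff{a}=\qf{1,-a}$ and
$\pff{a_1,\dots,a_r}=\pff{a_1}\otimes\cdots\otimes\pff{a_r}$, and we use the
same symbol for a form and for its Witt class. The powers of the fundamental
ideal are $I^jF$, with $I^jF=W(F)$ for $j\le0$. The set of nonzero values of
$\phi$ is $D(\phi)$, and $\psi\subset\phi$ means that $\psi$ is a subform of
$\phi$. We put $F(\pi,\rho)=F(\pi)(\rho)$ and
\[
W(E/F)=\ker\bigl(W(F)\to W(E)\bigr).
\]
Quaternion algebras are identified with their Brauer classes, written
additively. An element $e$ is a \emph{slot} of a quaternion algebra $H$ if
$H=(e,f)$ for some $f$. In that case $\pff{e}$ is a subform of the norm form
$n_H=\pff{e,f}$.

\section{Quadratic form preliminaries}\label{prelim}

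We use the following standard facts, all of which are in \cite{Lam}.

An isotropic Pfister form is hyperbolic. The similarity factors of a Pfister
form $\alpha$ are the elements of $D(\alpha)$, so $\pff{t}\otimes\alpha$ is
hyperbolic if and only if $t\in D(\alpha)$. If a nonzero anisotropic form
$\phi$ becomes hyperbolic over $F(\pi)$, where $\pi$ is a Pfister form, then
$\pi$ is anisotropic and $c\pi\subset\phi$ for every $c\in D(\phi)$. In
particular $W(F(\pi)/F)=\pi W(F)$.

The Clifford invariant is a homomorphism from $I^2F$ to the Brauer group. It
vanishes on $I^3F$ and sends $\pff{a,z}$ to $(a,z)$. The \emph{common slot
lemma} says that if $(a,z)=(a',z')$, then both algebras equal $(a,w)=(a',w)$
for some $w\in F^\times$.

Finally, let $\widehat F=K((t_1))\cdots((t_n))$. For $J\subset\{1,\dots,n\}$ put
$\xi_J=\prod_{j\in J}\pff{t_j}$. By Springer's theorem, $W(\widehat F)$ is a
free $W(K)$-module with basis the $\xi_J$. The ideal $I\widehat F$ is generated
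by $IK$ and the $\pff{t_j}$, and $\pff{t_j}^2=2\pff{t_j}$ with $2\in IK$. Hence
\begin{equation}\label{filt}
I^r\widehat F=\bigoplus_J\, (I^{r-|J|}K)\,\xi_J .
\end{equation}

\smallskip

For the rest of this section, fix integers $3\le m\le n$, a field $K$ and
elements $a_1,a_2,a_3\in K^\times$. Put $a_j=1$ for $4\le j\le n$. Over
$F=K(t_1,\dots,t_n)$ consider the Pfister forms
\begin{equation}\label{forms}
\pi=\pff{t_1,\dots,t_m},\qquad \rho=\pff{a_1t_1,\dots,a_nt_n}.
\end{equation}
Both are anisotropic, by Springer's theorem. For a quaternion $K$-algebra $H$,
define the $(n+1)$-fold Pfister form
\[
\tau_H=\pff{t_2,\dots,t_n}\otimes n_H .
\]
The next two lemmas compare membership of $\tau_H$ in the two sides of
\eqref{ques}.

\begin{lem}\label{kernel}
If $a_1$, $a_1a_2$, $a_1a_3$ and $a_1a_2a_3$ are slots of $H$, then $\tau_H$ is
hyperbolic over $F(\pi,\rho)$.
\end{lem}

\begin{proof}
Put $\alpha=\pff{t_2,\dots,t_n}$ and $\beta=\pff{a_2t_2,\dots,a_nt_n}$. For
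$J\subset\{2,\dots,n\}$ write $t_J=\prod_{j\in J}t_j$ and
$a_J=\prod_{j\in J}a_j$. Then
\[
\alpha\perp-a_1\beta\;\cong\;\mathop{\perp}_J\ (-1)^{|J|}t_J\pff{a_1a_J},
\qquad
\tau_H\;\cong\;\mathop{\perp}_J\ (-1)^{|J|}t_J\,n_H .
\]
Each $a_1a_J$ is a slot of $H$, so $\alpha\perp-a_1\beta$ is a subform of
$\tau_H$.

Let $E=F(\pi,\rho)$. The form $\pff{t_1}\otimes\alpha$ is a multiple of $\pi$,
and $\pff{a_1t_1}\otimes\beta=\rho$. Both are therefore hyperbolic over $E$,
which gives $t_1\in D(\alpha_E)$ and $a_1t_1\in D(\beta_E)$. Thus $\alpha_E$ and
$a_1\beta_E$ both represent $t_1$, and $(\alpha\perp-a_1\beta)_E$ is isotropic.
So the Pfister form $\tau_H$ is isotropic over $E$, and hence hyperbolic.
\end{proof}

\begin{lem}\label{ideal}
Assume that $a_2$ is not a square in $K$, and let $H$ be any quaternion
$K$-algebra. If $\tau_H\in\pi W(F)+\rho W(F)+I^{n+2}F$, then there is
$z\in K^\times$ with
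\begin{equation}\label{system}
(a_1,z)=H,\qquad (a_2,z)=0,\qquad (a_3,z)=0 .
\end{equation}
\end{lem}

\begin{proof}
Extend scalars to $\widehat F$. We have $\qf{t_j}\rho=-\qf{a_j}\rho$ for every
$j$, so $\rho W(\widehat F)=\rho W(K)$. The hypothesis therefore gives
\begin{equation}\label{relation}
\tau_H\equiv\pi f+\rho g \pmod{I^{n+2}\widehat F}
\end{equation}
with $f\in W(\widehat F)$ and $g\in W(K)$.

For $i=1,2,3$, we compare the coefficients of $\xi_{J(i)}$ in \eqref{relation},
where $J(i)=\{1,\dots,n\}\setminus\{i\}$. In $\tau_H$ this coefficient is $n_H$
for $i=1$, and it is $0$ for $i=2,3$. In $\pi f$ it is $0$, because $\pi f$
involves only those $\xi_J$ with $J\supset\{1,2,3\}$. From the identity
$\pff{a_jt_j}=\pff{a_j}+\qf{a_j}\pff{t_j}$ we see that in $\rho g$ it is
$\qf{c_i}\pff{a_i}g$, where $c_i=\prod_{j\ne i}a_j$. By \eqref{filt}, the
coefficient of $\xi_{J(i)}$ in an element of $I^{n+2}\widehat F$ lies in
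$I^3K$. We obtain
\begin{equation}\label{congr}
\qf{c_1}\pff{a_1}g\equiv n_H,\qquad \pff{a_2}g\equiv 0,\qquad
\pff{a_3}g\equiv0 \pmod{I^3K}.
\end{equation}

If $g$ had odd dimension, $\pff{a_2}g$ would have signed discriminant $a_2$,
which is not a square. So $g$ has even dimension, and $g\equiv\pff{z}$ modulo
$I^2K$, where $z$ is the signed discriminant of $g$. Taking Clifford invariants
in \eqref{congr} gives \eqref{system}.
\end{proof}

\section{Proof of Theorem \ref{MT}: the case $m\le2$}

An extension $E/F$ is \emph{excellent} if, for every form $\phi$ over $F$, the
anisotropic part $(\phi_E)_\an$ is extended from $F$. The extension $F(\pi)/F$
is excellent when $\pi$ has fold $1$ or $2$, see \cite{ELW77} and \cite{Rost}.
Part (1) of the theorem is thus contained in the following result of Elman, Lam
and Wadsworth. We recall its short proof.

\begin{prop}\label{excellent}
Let $\pi$ and $\rho$ be Pfister forms over $F$. If $F(\pi)/F$ is excellent,
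then $W(F(\pi,\rho)/F)=\pi W(F)+\rho W(F)$.
\end{prop}

\begin{proof}
Put $E=F(\pi)$ and let $\phi\in W(E(\rho)/F)$. We use induction on the
dimension of $(\phi_E)_\an$. If it is zero, then $\phi\in\pi W(F)$. Otherwise
write $(\phi_E)_\an\cong\psi_E$ with $\psi$ defined over $F$, and pick
$c\in D(\psi)$. Since $\psi_E$ becomes hyperbolic over $E(\rho)$, it contains
$c\rho_E$. So $\phi\perp-c\rho$ has a smaller anisotropic part over $E$, and it
still lies in $W(E(\rho)/F)$.
\end{proof}

\begin{rmk}\label{minimal}
Let $\pi$ be any Pfister form and let $\rho$ have fold $n$. Then every Pfister
form $\tau\in W(F(\pi,\rho)/F)$ of fold at most $n$ lies in
$\pi W(F)+\rho W(F)$. Indeed, over $F(\pi)$ the form $\tau$ is hyperbolic, or it
is anisotropic and contains $\rho$. In the second case it is isometric to
$\rho$ over $F(\pi)$, for dimension reasons. So $\tau$ or $\tau-\rho$ lies in
$\pi W(F)$.
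\end{rmk}

\section{A quaternion algebra with four slots}\label{slots}

In this section we construct an algebra $H$ that satisfies the hypothesis of
Lemma~\ref{kernel} and for which \eqref{system} has no solution.

We start from a field $k_0$ and elements $b,\lambda,d_1,d_2\in k_0^\times$ with
the following properties.
\begin{enumerate}
\item[(a)] Neither $b$ nor $d_1d_2$ is a square in $k_0$.
\item[(b)] $(b,d_1)=(b,d_2)=0$ and $(\lambda,d_1)=(\lambda,d_2)$.
\item[(c)] The algebra $H_0=(\lambda,d_1)$ is not split by $L=k_0(\sqrt b)$.
\end{enumerate}
By (b) and (c), neither $d_1$ nor $d_2$ is a square.

\begin{lem}\label{data}
Such elements exist in $k_0=\Q$. They also exist in the rational function field
$k_0=F_0(b,r)$ over any field $F_0$.
\end{lem}

\begin{proof}
Over $\Q$, take $b=2$, $\lambda=d_1=-1$ and $d_2=-2$. Condition (b) follows
from $(2,-1)=(2,-2)=0$. Condition (c) holds because $H_0=(-1,-1)$ and
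$\Q(\sqrt2)$ is a real field.

Over $F_0(b,r)$, take $\lambda=1+b$, $d_1=r^2-b$ and $d_2=-bd_1$. Condition (b)
follows from $(b,r^2-b)=(b,-b)=(1+b,-b)=0$. For (c), write $L=F_0(s,r)$ with
$s^2=b$. The residue of $H_0=(1+s^2,\,r^2-s^2)$ at $r=s$ is the class of
$1+s^2$, which is not a square in $F_0(s)$.

In both cases (a) is clear.
\end{proof}

Now put
\[
k=k_0(x,y),\qquad q_1=\lambda(x^2-d_1),\qquad q_2=\lambda(y^2-d_2),
\]
and
\begin{equation}\label{choice}
H=H_0\otimes_{k_0}k,\qquad a_1=q_1,\qquad a_2=b,\qquad a_3=q_1q_2 .
\end{equation}

\begin{prop}\label{slot.prop}
The elements $a_1$, $a_1a_2$, $a_1a_3$ and $a_1a_2a_3$ are slots of $H$, but no
$z\in k^\times$ satisfies \eqref{system}.
\end{prop}

The proof needs the Picard group of a product of two conics. Let $C_1$ and
$C_2$ be the smooth projective conics over $k_0$ with affine equations
$u^2=q_1$ and $v^2=q_2$. The quaternion algebra attached to $C_i$ is
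$(\lambda,-\lambda d_i)=H_0$. Hence $C_1\cong C_2$, and by (c) these conics have
no $L$-point. Put $S=C_1\times C_2$.

\begin{lem}\label{pic}
The map $\Pic(S)\to\Pic(S_L)$ is surjective.
\end{lem}

\begin{proof}
Both groups embed in the Picard group of $S$ over an algebraic closure, which
the bidegree identifies with $\Z^2$. The group $\Pic(S)$ contains $(2,0)$ and
$(0,2)$, which come from the anticanonical classes of the two factors. It also
contains the class $(1,1)$ of the graph of an isomorphism $C_1\cong C_2$. These
three classes generate a subgroup of index $2$ in $\Z^2$.

So it suffices to show that $(1,0)\notin\Pic(S_L)$. A line bundle on $S_L$ of
bidegree $(1,0)$ would have a nonzero section. Geometrically, the zero divisor
of that section is a single fiber of the projection $S\to C_1$. Its image would
be an $L$-point of $C_1$, and there is none.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slot.prop}]
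Up to squares, the four elements are $q_1$, $bq_1$, $q_2$ and $bq_2$. We have
$(x^2-d_1,d_1)=(y^2-d_2,d_2)=0$, so (b) gives
\[
H=(q_i,d_i)=(bq_i,d_i)\qquad(i=1,2).
\]
This proves the first assertion.

Suppose that $z$ satisfies \eqref{system}. Equivalently,
\begin{equation}\label{system2}
(b,z)=0,\qquad (q_1,z)=H,\qquad (q_2,z)=H .
\end{equation}
We may assume that $z$ is a squarefree polynomial in $k_0[x,y]$. Let
$A=\Spec k_0[x,y]$, and let
\[
U=\Spec k_0[x,y,u,v]/(u^2-q_1,\ v^2-q_2),
\]
an open subset of $S$. Consider the finite morphisms
\[
U_L\xrightarrow{\ \varepsilon\ }U\xrightarrow{\ p\ }A
\]
of smooth integral surfaces. The function field of $U_L$ is
$M=k(\sqrt b,\sqrt{q_1},\sqrt{q_2})$. Since $H$ is extended from $k_0$, its
residue at every prime divisor of $A$ is trivial.

\smallskip

\underline{Step 1:} \emph{There is a divisor $D$ on $U_L$ with
$\dv(z)=p_*\varepsilon_*D$.}

Let $f$ be an irreducible factor of $z$, and let $\kappa$ be the function field
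of the curve $f=0$. The residue of $(b,z)$ at $f$ is the class of $b$, so $b$ is
a square in $\kappa$. If $f$ divided $q_i$, then $\kappa$ would be a rational
function field over $k_0(\sqrt{d_i})$. This would force $L\cong k_0(\sqrt{d_i})$,
so $L$ would split $H_0$, against (c). Therefore $q_1$ and $q_2$ are units at
$f$. Taking residues in the last two equations of \eqref{system2} shows that
they too are squares in $\kappa$.

It follows that the fiber of $U_L\to A$ over $\Spec\kappa$ consists of eight
copies of $\Spec\kappa$. The closure of one of them is a prime divisor $D_f$
with $p_*\varepsilon_*D_f=\dv(f)$. Take $D=\sum_fD_f$.

\smallskip

\underline{Step 2:} \emph{The equations \eqref{system2} have a solution in
$k_0^\times$.}

Apply Lemma~\ref{pic} to the closure of $D$ in $S_L$, and restrict to $U_L$.
This gives $D=\varepsilon^*D_0+\dv(g)$ for a divisor $D_0$ on $U$ and some
$g\in M^\times$. Since $\varepsilon_*\varepsilon^*D_0=2D_0$, we get
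\[
\dv(z)=2\,p_*D_0+\dv\bigl(N_{M/k}(g)\bigr).
\]
The ring $k_0[x,y]$ is factorial and its unit group is $k_0^\times$. Hence
\[
z=c\,h^2\,N_{M/k}(g)
\]
with $c\in k_0^\times$ and $h\in k^\times$. The element $N_{M/k}(g)$ is a norm
from each of $k(\sqrt b)$, $k(\sqrt{q_1})$ and $k(\sqrt{q_2})$. So $c$ satisfies
\eqref{system2}.

\smallskip

\underline{Step 3:} \emph{The equations \eqref{system2} have no solution in
$k_0^\times$.}

Let $c$ be such a solution. The residue of $(q_i,c)=H$ at $q_i$ is trivial, so
$c$ is a square in $k_0(\sqrt{d_i})$. Thus the square class of $c$ lies in
$\{1,d_1\}\cap\{1,d_2\}$. By (a), $c$ is a square, and so $H=(q_1,c)$ is split.
But $H_0$ is not split and $k/k_0$ is purely transcendental. This contradiction
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{MT}: an element outside the ideal}\label{two}

Let $3\le m\le n$, and let $F_0$ be any field of characteristic $\ne2$. Choose
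$k_0$ as in Lemma~\ref{data}, and define $k$, $H$, $a_1$, $a_2$, $a_3$ by
\eqref{choice}. The field $F=k(t_1,\dots,t_n)$ is purely transcendental over
$F_0$. Let $\pi$ and $\rho$ be the forms \eqref{forms}, with $K=k$, and put
$\tau=\tau_H$.

By the first assertion of Proposition~\ref{slot.prop} and Lemma~\ref{kernel},
the form $\tau$ is hyperbolic over $F(\pi,\rho)$. The element $a_2=b$ is not a
square in $k$. So by the second assertion and Lemma~\ref{ideal}, $\tau$ does
not lie in $\pi W(F)+\rho W(F)+I^{n+2}F$. This proves part (2). The choice
$k_0=\Q$ and $m=n=3$ gives the example \eqref{example}.

\section{Proof of Theorem \ref{MT}: infinitely many generators}\label{three}

We will produce infinitely many algebras like $H$, and show that the resulting
elements of the kernel cannot all come from a finite set of generators. For the
second point we need a theorem of Orlov, Vishik and Voevodsky
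\cite[Th.~2.1 and Th.~4.1]{OVV}; see also \cite[\S40]{EKM}. It says that for an
anisotropic $m$-fold Pfister form $\pi$ over a field $F$, and every $j\ge0$,
\begin{equation}\label{ovv}
\{\phi\in I^jF:\ \phi_{F(\pi)}\in I^{j+1}F(\pi)\}\ \subset\ \pi W(F)+I^{j+1}F .
\end{equation}

\begin{lem}\label{degree}
Let $\pi$ and $\rho$ be anisotropic Pfister forms over a field $F$, with $\rho$
of fold $n$, and put $\mathfrak{a}=\pi W(F)+\rho W(F)+I^{n+2}F$. If the ideal
$W(F(\pi,\rho)/F)$ is finitely generated, then its image in $W(F)/\mathfrak{a}$
is finite.
\end{lem}

\begin{proof}
Put $E=F(\pi)$ and let $\phi\in W(E(\rho)/F)$. Then $\phi_E\in\rho W(E)$, so
$\phi_E$ is congruent to $0$ or to $\rho_E$ modulo $I^{n+1}E$. After subtracting
$\rho$ from $\phi$ if necessary, we have $\phi_E\in I^{n+1}E$. Applying
\eqref{ovv} for $j=0,1,\dots,n$ in turn shows that $\phi\in\pi W(F)+I^{n+1}F$.

Consequently, if $W(E(\rho)/F)$ is finitely generated, then it is generated by
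$\pi$, $\rho$ and finitely many elements $\phi_1,\dots,\phi_l$ of $I^{n+1}F$.
Every element of $W(F)$ is congruent to $0$ or $1$ modulo $IF$, and
$\phi_i\,IF\subset\mathfrak a$. So the image has at most $2^l$ elements.
\end{proof}

We return to the field $k$ and the data \eqref{choice}. For $e\in k^\times$, let
$k_e=k[X]/(X^2-e)$, with norm map $N_e$. Let $e$ run through
$\{a_2,\,a_3,\,a_2a_3\}$, and let $T$ be the closed subgroup of
\[
\Gm\times\prod_e\bigl(R_{k_{a_1}/k}\Gm\times R_{k_e/k}\Gm\bigr)
\]
consisting of the points $(\zeta,(v_e,w_e)_e)$ such that
\[
\zeta=N_{a_1}(v_e)\,N_e(w_e)\qquad\text{for all three $e$.}
\]
Over an algebraic closure, each equation can be solved for one coordinate of
$v_e$. So $T$ is a torus, and in particular it is smooth and geometrically
integral. We regard $\zeta$ as an invertible function on $T$.

\begin{lem}\label{torus}
\begin{enumerate}
\item[(i)] For every extension $K/k$ and every $P\in T(K)$, the elements $a_1$,
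$a_1a_2$, $a_1a_3$ and $a_1a_2a_3$ are slots of $(a_1,\zeta(P))$.
\item[(ii)] There is a point $P_0\in T(k)$ with $(a_1,\zeta(P_0))=H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For each $e$ we have
$(a_1,\zeta)=(a_1,N_e(w_e))=(a_1e,N_e(w_e))$.

(ii) We know that $H=(a_1,d_1)$ and that $a_1e$ is a slot of $H$. By the common
slot lemma, $H=(a_1,w)=(a_1e,w)$ for some $w\in k^\times$ depending on $e$. Then
$(e,w)=0$ and $(a_1,d_1/w)=0$. So $w$ is a value of $N_e$ and $d_1/w$ is a value
of $N_{a_1}$. This gives a point of $T(k)$ with $\zeta=d_1$.
\end{proof}

Let $K$ be the union of the function fields $k(T^N)$ for $N\ge1$, embedded in
each other by the projections onto the first factors. Let $\zeta_i\in K^\times$
be the function $\zeta$ on the $i$-th factor. Since $k$ is algebraically closed
in $K$, the element $a_2$ is not a square in $K$.

\begin{lem}\label{indep}
If $i\ne j$, then no $z\in K^\times$ satisfies
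\[
(a_1,z)=(a_1,\zeta_i\zeta_j),\qquad (a_2,z)=0,\qquad (a_3,z)=0 .
\]
\end{lem}

\begin{proof}
Suppose that such a $z$ exists. For $N$ large, $z$ lies in $k(T^N)$ and the
three equations hold over that field. Let $P\in T^N(k)$ have $i$-th coordinate
$P_0$ and all other coordinates equal to the identity. Completing the regular
local ring at $P$ embeds $k(T^N)$ over $k$ in an iterated Laurent series field
$k'=k((s_1))\cdots((s_l))$. In $k'$, a function that is regular and nonzero at
$P$ equals its value at $P$ times a square. Hence $(a_1,\zeta_i\zeta_j)$ becomes
$H\otimes_kk'$ over $k'$.

Modulo squares in $k'$ we can write $z=z_0s$, where $z_0\in k^\times$ and $s$ is
a product of distinct $s_\nu$. If $s\ne1$, then $\pff{a_2,z}$ is anisotropic over
$k'$ by Springer's theorem, because $\pff{a_2}$ is anisotropic over $k$. This
contradicts $(a_2,z)=0$. So $s=1$. The Brauer group of $k$ injects into that of
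$k'$, so $z_0$ satisfies \eqref{system} over $k$. This contradicts
Proposition~\ref{slot.prop}.
\end{proof}

We can now prove part (3). Put $F'=K(t_1,\dots,t_n)$. This field contains the
field $F$ of \S\ref{two}, and $\pi$ and $\rho$ extend to the forms \eqref{forms}
over $F'$. For $i\ge1$ let
\[
\tau_i=\pff{t_2,\dots,t_n,\,a_1,\,\zeta_i}.
\]
By Lemmas \ref{torus}(i) and \ref{kernel}, every $\tau_i$ lies in
$W(F'(\pi,\rho)/F')$. For $i\ne j$ we have
\[
\tau_i-\tau_j\equiv\pff{t_2,\dots,t_n,\,a_1,\,\zeta_i\zeta_j}
\pmod{I^{n+2}F'} .
\]
By Lemmas \ref{ideal} and \ref{indep}, this class does not lie in
$\pi W(F')+\rho W(F')+I^{n+2}F'$. So the $\tau_i$ are pairwise incongruent
modulo that ideal, and Lemma~\ref{degree} shows that $W(F'(\pi,\rho)/F')$ is not
finitely generated. Theorem~\ref{MT} is proved.

\section{Final remarks}

Question \eqref{ques} has a counterpart in Galois cohomology. For an $r$-fold
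Pfister form $\phi$, write $e(\phi)\in H^r(F,\Z/2\Z)$ for the associated symbol.
By \eqref{ovv} and the Milnor conjecture \cite{Voe}, \cite{OVV}, the kernel of
$H^*(F,\Z/2\Z)\to H^*(F(\pi),\Z/2\Z)$ is generated by $e(\pi)$. The analogous
statement for two symbols is false.

\begin{cor}
For the forms in Theorem~\textup{\ref{MT}(2)}, the symbol $e(\tau)$ vanishes
over $F(\pi,\rho)$ and does not lie in the ideal of $H^*(F,\Z/2\Z)$ generated by
$e(\pi)$ and $e(\rho)$.
\end{cor}

\begin{proof}
The symbol vanishes because $\tau$ becomes hyperbolic. The Milnor conjecture
identifies the ring $H^*(F,\Z/2\Z)$ with $\bigoplus_jI^jF/I^{j+1}F$. So if
$e(\tau)$ lay in that ideal, then $\tau$ would lie in
$\pi W(F)+\rho W(F)+I^{n+2}F$.
\end{proof}

Proposition~\ref{excellent} and Theorem~\ref{MT}(2) together show that
$F(\pi)/F$ is not excellent for the forms of \S\ref{two}. This recovers the
existence of such extensions, proved by Izhboldin \cite{Izh}. By
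\eqref{example}, one of them is given by $\pi=\pff{t_1,t_2,t_3}$ over
$\Q(x,y,t_1,t_2,t_3)$.

\smallskip

The forms \eqref{forms} have the common factor $\pff{t_4,\dots,t_m}$, of fold
$m-3$. We do not know whether \eqref{ques} has a positive answer when $m\ge 3$
and the two forms have a common factor of fold $m-2$ or $m-1$. Nor have we
treated fields of characteristic $2$.

\smallskip

All the elements of the kernel that we construct are themselves Pfister forms.
Our examples therefore do not decide the weaker question whether
$W(F(\pi,\rho)/F)$ is always generated by \emph{some} family of Pfister forms.
They also do not decide the corresponding question for the function field of a
single quadric, for which see \cite{Fitz}.

\end{document}
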